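# A short proof of Hairer's uniqueness theorem for quasi-Markovian systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hairer's analogue of the Doob–Khas'minskii theorem says that a quasi-Markovian, strong Feller, topologically irreducible system driven by stationary ergodic noise has at most one stationary solution law. We give a three-step proof that uses one harmonic function and one pair of noise values. The printed hypotheses need correction. We prove the theorem under both natural repairs and show by examples that correction cannot be avoided. We also give a short proof of Hairer's spectral criterion for Gaussian noise.

## 1. Previous work and what is new

The theorem is Theorem 4.17 of Hairer [H] (we omit the chapter prefix from its numbering). No proof is written out there. The reader is asked to adapt the proof of Hairer and Ohashi [HO, Theorems 3.2 and 3.10], which has stronger assumptions. That is the only proof I know of, and later papers such as [HP] and [MM] apply its conclusion. Kuksin and Shirikyan [KS] prove mixing for stationary noises under different hypotheses.

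The proof in [HO] has four stages:

1. Pass to two ergodic invariant measures and disintegrate them.
2. Select a support point, a radius and two open sets, all measurably in the initial data.
3. Integrate the resulting subcouplings into a measure on a fourfold product.
4. Compare three marginals of that measure by a total variation estimate.

**The new proof** (Section 3) fixes a single past of the noise and derives a contradiction from a single pair of continuations. It needs no ergodic decomposition, disintegration, measurable selection or gluing of couplings. It does not even need the subcouplings to depend measurably on the past. Its only tools are Birkhoff's theorem, Lévy's zero–one law, and Lusin's theorem that continuous images of Borel sets in Polish spaces are universally measurable [Ke, Theorem 21.10].

Three complements follow.

- Section 4 handles hypotheses imposed at different times, which the argument of [HO] does not cover.
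- Section 5 reproves the Gaussian criterion [H, Theorem 5.4] without the reproducing-kernel machinery used there. It also transfers uniqueness directly from independent noise.
- Section 6 gives counterexamples to the uncorrected statement.

The correspondence between invariant events and bounded harmonic functions goes back to Blackwell [B]. Birkhoff's theorem is used in a similar way in [HMS, Theorem 1.1]. Hairer considers the probability of a separating event for the narrower class of off-white noises [H, Proposition 4.12]. The choice of open sets in Step 3 below is that of [HO].

## 2. Setting and statement

Let $X$ and $W$ be Polish spaces and let $\Phi:X\times W\to X$ be continuous. Let $\mathcal P$ be a Markov kernel on $W$ with an invariant probability measure $\mathbf P$ whose stationary chain is ergodic. We do not assume that $\mathcal P$ is Feller. Let $Q$ be the kernel of the chain
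$$w_{k+1}\sim\mathcal P(w_k,\cdot),\qquad x_{k+1}=\Phi(x_k,w_{k+1}),$$
and let $S(x,w)$ be the law of $(x_1,x_2,\dots)$ when $(x_0,w_0)=(x,w)$.

An *invariant measure* is a $Q$-invariant probability measure $\mu$ with $W$-marginal $\mathbf P$. We say that *uniqueness holds* if $S\mu=\int S(x,w)\,\mu(dx,dw)$ is the same for all invariant measures.

In the *product setting* of [H, §2.3], $W=W_0^{\mathbb Z_-}$, the kernel $\mathcal P$ appends one coordinate to $w$, and $\Phi$ reads only the last coordinate.

One notation covers both settings. The next $m$ noise values form a block $u\in E_m$, where $E_m=W^m$ in general and $E_m=W_0^m$ in the product setting. Let $p_w=p_w^m$ be the law of this block given $w_0=w$. Write $x\cdot u$ and $w\cdot u$ for the resulting values of $x_m$ and $w_m$. The map $(x,u)\mapsto x\cdot u$ is continuous.

Write $\approx$ for mutual absolute continuity, put $\|\alpha-\beta\|=\sup_A|\alpha(A)-\beta(A)|$, and let
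$$\Lambda=\{(w,w'):S(x,w)\approx S(x,w')\text{ for all }x\}.$$
The three hypotheses are as follows.

**(I$_m$) Irreducibility.** For a.e. $w$, we have $p_w^m\{u:x\cdot u\in B\}>0$ for all $x$ and all nonempty open $B\subset X$.

**(F$_m$) Strong Feller property.** There is a measurable function $\ell$ such that, for a.e. $w$,
$$\|S(x,w)-S(y,w)\|\le\ell(w,x,y),\qquad \ell(w,x,x)=0\qquad\text{for all }x,y,$$
and $(u,x,y)\mapsto\ell(w\cdot u,x,y)$ is continuous on $E_m\times X^2$. In the general setting this last condition just says that $\ell$ is continuous, whatever $m$ is.

**(Q$_m$) Quasi-Markov property.** For all open $U,V\subset E_m$, and a.e. $w$ with $p_w^m(U)>0$ and $p_w^m(V)>0$, there is a nonzero measure $\pi$ on $U\times V$ whose marginals are at most $p_w^m$ and such that $(w\cdot u,w\cdot v)\in\Lambda$ for $\pi$-a.e. $(u,v)$. We call $\pi$ a subcoupling.

> **Theorem 1.** If (I$_n$), (F$_n$) and (Q$_n$) hold for some $n\ge1$, then uniqueness holds.

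> **Theorem 2.** Assume (F$_1$), (Q$_1$), and (I$_n$) for some $n\ge1$. Then uniqueness holds in each of these cases:
>
> (a) the support of $p_w^1$ is the same for a.e. $w$;
>
> (b) $\mathcal P$ is Feller and $\ell$ is continuous on $W\times X^2$.

**Relation to the printed statement.** Hairer assumes (I$_n$), (F$_1$) and a one-step quasi-Markov property. His Definition 4.14 omits the requirement that the subcoupling be nonzero. Read literally, it is satisfied by every system, and the theorem is then false. There are two natural repairs.

- One can require $\pi\ne0$ for a.e. $w$ whenever $U$ and $V$ have positive stationary probability. Taking $U=V$ in a countable base shows that $\operatorname{supp}p_w^1$ is then a.s. constant. So Theorem 2(a) gives the printed theorem, for every $n$ and in both settings.
- One can require only, as in [HO, Definition 3.7], that $\pi\neq0$ when $p_w(U)$ and $p_w(V)$ are positive. This is (Q$_1$), and for $n=1$ Theorem 1 is the printed theorem. For $n\ge2$ the printed theorem remains false: Examples 1 and 2 show that neither (Q$_n$) nor (F$_n$) can be replaced by its one-step form. In [HO] both are assumed at the time of irreducibility, as in Theorem 1.

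Finally, the null set in (I$_m$) must not depend on $x$, as Example 3 shows. In [HO] it is empty.

## 3. Proof of Theorem 1

Choose a Borel set $G\subset W$ of full measure on which the hypotheses hold. In (Q$_n$) it suffices to consider $U,V$ in a countable base, since every open set of positive measure contains a basic one of positive measure. So one set $G$ serves for all $U,V$. Replacing $G$ by $\{w:\mathcal P^k(w,G)=1\text{ for all }k\ge0\}$, we may assume that the noise started in $G$ a.s. stays in $G$.

Suppose that $\mu,\nu$ are invariant measures with $S\mu\ne S\nu$.

**Step 1. Two starting points with the same past have different fates.**

Choose a Borel set $C$ of paths and a number $c$ with $S\mu(C)>c>S\nu(C)$. Let $A$ be the set of paths whose shifts visit $C$ with upper frequency greater than $c$. Then $A$ is shift-invariant, and Birkhoff's theorem gives $S\mu(A)>0$ and $S\nu(A)<1$. Put
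$$h(x,w)=S(x,w)(A).$$

By the Markov property, $h(x_k,w_k)$ is the conditional probability of $A$ given the chain up to time $k$. It is therefore a martingale with values in $[0,1]$. Hence, for blocks of any length,
$$h(x,w)\in\{0,1\}\quad\Longrightarrow\quad h(x\cdot u,w\cdot u)=h(x,w)\ \text{ for $p_w$-a.e. }u.\tag{1}$$

By Lévy's law this martingale converges to $1_A$. Under an invariant initial law its distribution does not depend on $k$, so it is the distribution of $1_A$. Thus $\mu\{h=1\}>0$ and $\nu\{h=0\}>0$.

The projections of $\{h=1\}$ and $\{h=0\}$ to $W$ therefore have positive $\mathbf P$-measure. By (1) the noise a.s. never leaves either projection, so by ergodicity both have full measure. Hence there is a triple $(x,y,w)$ with
$$w\in G,\qquad h(x,w)=1,\qquad h(y,w)=0.$$
Call any such triple *split*. Every split triple has $\ell(w,x,y)\ge1$.

**Step 2. The two points can be steered separately.**

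*If $(x,y,w)$ is split and $U,V$ are open sets of positive $p_w$-measure, then there are $u\in U$ and $v\in V$ such that $(w\cdot u,w\cdot v)\in\Lambda$ and $(x\cdot u,\ y\cdot v,\ w\cdot u)$ is split.*

Indeed, by (1) the triple $(x\cdot u,y\cdot u,w\cdot u)$ is split for $p_w$-a.e. $u$. The subcoupling $\pi$ is nonzero and its marginals are at most $p_w$. So there are two such blocks $u\in U$ and $v\in V$ with $(w\cdot u,w\cdot v)\in\Lambda$. Equivalent measures have the same null sets, so $h(y\cdot v,w\cdot v)=0$ gives $h(y\cdot v,w\cdot u)=0$.

**Step 3. Steer them together.**

Let $(x,y,w)$ be split. Take any $a\in\operatorname{supp}p_w$ and put $z=x\cdot a$. Since $\ell(w\cdot u,z,z)=0$ for $p_w$-a.e. $u$, continuity gives $\ell(w\cdot a,z,z)=0$. So there are open sets $U\ni a$ and $B\ni z$ such that
$$x\cdot u\in B\quad\text{and}\quad\ell(w\cdot u,x',y')<1\qquad\text{for all }u\in U\text{ and }x',y'\in B.$$

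We have $p_w(U)>0$ by the choice of $a$. The open set $V=\{v:y\cdot v\in B\}$ has $p_w(V)>0$ by irreducibility. Step 2 now gives a split triple $(x\cdot u,y\cdot v,w\cdot u)$ at which $\ell<1$. This is a contradiction. ∎

**Remark.** The same proof gives the continuous-time theorem [HO, Theorem 3.10]. Define $A$ by time averages. Take the block space to be $W$, with $p_w=\mathcal P_s(w,\cdot)$, $w\cdot u=u$, and $x\cdot u$ the solution at the time $s$ of irreducibility. The hypotheses there concern only the path after a time $t$. This is enough because $A$ is shift-invariant.

## 4. Proof of Theorem 2

Suppose uniqueness fails. Choose $G$ as before for the present hypotheses. Step 1 gives a split triple, and Step 2 holds for blocks of length one.

**(a)** We may assume $\operatorname{supp}p_w=K$ for all $w\in G$. Let $D\ne\emptyset$ be the set of pairs $(x,y)$ that occur in a split triple.

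Apply Step 2 to shrinking neighbourhoods of $a,b\in K$. It shows that $(x,y)\mapsto(x\cdot a,y\cdot b)$ maps $D$, and hence $\overline D$, into $\overline D$. By (I$_n$), the points reachable from any given point by $n$ noise values in $K$ are dense. So $\overline D=X^2$.

By (F$_1$) there is $w'\in G$ with $\ell(w',\cdot,\cdot)$ continuous. Since $D$ is dense, some split triple $(x,y,w)$ has $\ell(w',x,y)<1$. The laws of $x_1$ started from $(x,w')$ and from $(y,w')$ are then not mutually singular. They are carried by $x\cdot K$ and $y\cdot K$, so $x\cdot a=y\cdot b$ for some $a,b\in K$.

Now run Step 3 with this $a$. The set $V$ contains $b$, so $p_w(V)>0$, and we reach the same contradiction.

**(b)** Since $\mathcal P$ is Feller and $\Phi$ is continuous, $Q$ is Feller. So $Q^k(\cdot\,;H)$ is lower semicontinuous for every open $H$.

Take a split triple $(x,y,w)$ and a point of $\operatorname{supp}Q^n(x,w;\cdot)$ in $X\times G$. This point has an open neighbourhood $B\times O$ with $\ell<1$ on $O\times B^2$. For $k=n$ we have
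$$Q^k(x,w;B\times O)>0,\qquad Q^k(y,w;B\times W)>0.\tag{2}$$

Suppose a split triple satisfies (2) for some $k\ge1$. Apply Step 2 to the open sets
$$U=\{u:Q^{k-1}(x\cdot u,w\cdot u;B\times O)>0\},\qquad V=\{v:Q^{k-1}(y\cdot v,w\cdot v;B\times W)>0\},$$
which have positive measure by (2). The condition defining $V$ concerns only the $X$-path. Since $(w\cdot u,w\cdot v)\in\Lambda$, it survives replacing $w\cdot v$ by $w\cdot u$. The new split triple therefore satisfies (2) with $k-1$.

At $k=0$ we obtain a split triple with $x,y\in B$ and $w\in O$, a contradiction. ∎

## 5. Gaussian noise

Work in the product setting with $W_0=\mathbb R^d$. Let the noise $(\xi_k)_{k\in\mathbb Z}$ consist of $d$ independent centred stationary ergodic Gaussian sequences. Let $f_j$ be the density of the absolutely continuous part of the $j$th spectral measure. As in [H], assume that $\xi_1$ is nondegenerate given the past. The condition of interest is
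$$\int_{-\pi}^{\pi}\frac{ds}{f_j(s)}<\infty\quad\text{for every }j,\qquad\text{where }1/0=\infty.\tag{K}$$

> **Theorem 3.**
>
> (a) Under (K), every system driven by $\xi$ satisfies (Q$_m$) for every $m$, and $p_w^m$ has full support for a.e. $w$.
>
> (b) If $d=1$, (K) fails, and each map $\Phi(x,\cdot):\mathbb R\to X$ is injective, then (Q$_1$) fails.
>
> (c) Assume (K). Let $T$ be the Markov kernel on $X$ obtained by driving $\Phi$ with independent standard Gaussians. If $T$ is strong Feller and, for some $n$, every $T^n(x,\cdot)$ has full support, then uniqueness holds for the system driven by $\xi$.

Parts (a) and (b) are [H, Theorem 5.4], where we take Hairer's "generic" system to mean one whose path determines the noise. By (a) and Theorem 2(a), the corrections in Section 2 do not affect his Gaussian applications. Part (c) obtains uniqueness without checking the non-Markovian strong Feller property at all.

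**Proof.** We first recall Kolmogorov's criterion [Ko] and its proof. Consider a scalar sequence with spectral measure $\rho=f\,ds+\rho_{\rm sing}$, and identify $\xi_k$ with $e^{iks}\in L^2(\rho)$. Then $\xi_0$ lies outside the closed span of the other variables if and only if some $g\in L^2(\rho)$ satisfies $\int e^{iks}g\,d\rho=2\pi\delta_{k0}$ for all $k$. This says that $g\,d\rho=ds$. Equivalently, $f>0$ and $g=1/f$ Lebesgue-a.e., and $g=0$ $\rho_{\rm sing}$-a.e. Such a $g$ belongs to $L^2(\rho)$ exactly when $\int1/f<\infty$.

Write $R_m(w)$ for the law of $(\xi_k)_{k>m}$ when the noise starts from the past $w$.

**(a)** By the criterion, no nontrivial linear combination of the coordinates of $(\xi_1,\dots,\xi_m)$ lies in the closed span of the remaining variables. Given those variables, the block is therefore a nondegenerate Gaussian. Its conditional law is thus equivalent to the standard Gaussian law $\gamma_m$. Hence, for a.e. $w$,
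$$R_0(w)\approx\gamma_m\otimes R_m(w).\tag{3}$$

Conditioning on the block in (3) shows that $p_w^m\approx\gamma_m$ and that $R_0(w\cdot u)\approx R_m(w)$ for a.e. $u$. Now $S(x,w')$ is the image of $R_0(w')$ under a map that depends only on $x$. So $(w\cdot u,w\cdot v)\in\Lambda$ for a.e. $(u,v)$, and the product $\pi=p_w|_U\otimes p_w|_V$ is a subcoupling as required.

**(b)** By the criterion, $\xi_1=g\big((\xi_k)_{k\le0},(\xi_k)_{k\ge2}\big)$ a.s. for some Borel function $g$. So for a.e. $w$, and all $u$ outside a $p_w$-null set, $R_0(w\cdot u)$ is carried by $\{g(w,\cdot)=u\}$. These measures are pairwise singular.

The map from noise to path is continuous and injective, so the measures $S(x,w\cdot u)$ are pairwise singular too. Thus $U=(-\infty,0)$ and $V=(0,\infty)$ admit no nonzero subcoupling, although both have positive probability.

**(c)** We begin with Khas'minskii's argument [Kh]. If $T^{n+1}(x,N)=0$, then the continuous function $T(\cdot,N)$ vanishes on a dense set, hence everywhere. So, with $m=n+1$, all the measures $T^m(x,\cdot)$ are equivalent.

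By (3), for a.e. $w$ and every $x$, the law of $\big(x_m,(\xi_k)_{k>m}\big)$ started from $(x,w)$ is equivalent to $T^m(x,\cdot)\otimes R_m(w)$. Its null sets therefore do not depend on $x$. These variables determine whether the path lies in a given shift-invariant set. So, for a.e. $w$, $h(y,w)=0$ implies $h(x,w)=0$. If uniqueness failed, this would contradict Step 1, whose construction of a split triple uses none of the three hypotheses. ∎

## 6. Why the corrections are needed

We verify (Q$_m$) in the same way each time. Suppose that, for fixed $w$, $S(\cdot,w\cdot u)$ depends on $u$ only through a countably valued label $\lambda(u)$. Then
$$\pi=\sum_j p_w|_{U\cap\{\lambda=j\}}\otimes p_w|_{V\cap\{\lambda=j\}}$$
has all the required properties, provided some label has positive probability in both $U$ and $V$. It is also measurable in $w$.

For the first two examples, let $t_k$ be i.i.d. in $[0,1]$ and put $c_k=c(t_k)\in\{1,2,\dots\}$. Choose the law and the function $c$ so that $c_k=1$ with probability $1/3$, and so that every value of $c$ has positive probability in every interval. For instance, split the rationals of $[0,1]$ into countably many dense sets and give each rational a suitable positive mass. Both examples are in the product setting. Their noises are factors of i.i.d. sequences, hence ergodic.

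**Example 1: (I$_2$), (F$_m$) for all $m$, and (Q$_1$) do not imply uniqueness.**

Let $X=\mathbb Z/2\mathbb Z$ and $\varepsilon_k=1_{\{c_k=1\}}$. The noise at time $k$ is $(s_k,t_k)$, where $s_k=\varepsilon_{k-1}+\varepsilon_{k-2}\in X$. The recursion is $x_k=x_{k-1}+s_k$.

The function $\ell=1_{\{x\ne y\}}$ gives (F$_m$). The identity $x_2=x_0+\varepsilon_{-1}+\varepsilon_1$ gives (I$_2$). For (Q$_1$), use the label $\varepsilon_1$. Since $s_1$ is fixed by the past, both labels have positive probability in every open set of positive measure.

However, $x_k=\varepsilon_{k-1}$ and $x_k=1+\varepsilon_{k-1}$ define invariant measures with different $X$-marginals.

**Example 2: (I$_2$), (F$_1$), and (Q$_m$) for all $m$ do not imply uniqueness.**

Let $X=\{0,1\}^{\{1,2,\dots\}}$. The noise at time $k$ is $(t_k,c_{k-2},a_k^0,a_k^1)$. Given the sequence $t$, the $a_k^i$ are independent, and $a_k^i$ is uniform on $\{a\in X:a(c_{k-1})=i\}$. The recursion is
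$$x_k=a_k^i,\qquad\text{where }i=x_{k-1}(c_{k-2}).$$
It is continuous in the state and the current noise.

The law $S(x,w)$ depends only on $x(c_{-1})$ and $c_0$. So we may take $\ell(w,x,y)$ to be the indicator that $x$ and $y$ differ at coordinate $c(t_{-1})$. This is continuous in $(x,y)$ and ignores the last noise value, so (F$_1$) holds. Since $c_1$ can be arbitrarily large, $x_2$ lies in any given cylinder with positive probability, so (I$_2$) holds.

For (Q$_1$), use the label $c_1$. For $m\ge2$, use the label $(c_{m-1},c_m)$. Within the block, $t_m$ influences no other coordinate, and $t_{m-1}$ influences only $a_m^0$ and $a_m^1$. A basic open set constrains only finitely many bits of these two. So every open set of positive measure gives positive probability to the label $(j,j)$ for all large $j$.

However, $x_k=a_k^0$ and $x_k=a_k^1$ both define invariant measures. The first bit of $x_k$ equals $1$ with probability $1/3$ under the first and $2/3$ under the second.

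**Example 3: the null set in (I$_1$) may not depend on $x$.**

Let $X=\mathbb R$ and $w_k=(\theta_k,a_k)$, where $\theta_k$ is an irrational rotation of the circle and the $a_k$ are independent standard Gaussians. Choose a continuous $F:\mathbb R\to\mathbb R$ equal to $j$ on $[j-\frac14,j+\frac14]$ for each integer $j$. Write $z_k=x_k-\cos\theta_k$ and define the recursion by
$$z_k=F(z_{k-1}+a_k\sin\pi z_{k-1}).$$

The transition law of the Markov chain $z_k$ is continuous in total variation. Off the integers it is the image of a nondegenerate Gaussian, and as $z\to j$ its mass at $j$ tends to $1$. This gives (F$_1$). Condition (Q$_1$) holds with a constant label.

For each fixed $x$ and a.e. $\theta_0$, we have $z_0\notin\mathbb Z$, so the law of $x_1$ has full support. Yet $x_k=j+\cos\theta_k$ defines an invariant measure for every integer $j$.
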